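\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\rr}{\mathbb R}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ee}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The Complexity of Playing Divide-and-Choose\\ Given Uncertain Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how hard it is for a Bayesian divider to play divide-and-choose when the chooser's values are independent across goods. Tucker-Foltz and Zeckhauser gave a fully polynomial-time approximation scheme (FPTAS) for normal priors and a randomized one for uniform priors. They suspected that exact optimization is NP-hard in both cases.

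We give a deterministic polynomial-time approximation scheme for \emph{all} independent priors, and show that no FPTAS exists unless $\mathrm P=\mathrm{NP}$. For normal priors, we reduce the dependence on the error $\eps$ from $\poly(1/\eps)$ to $\poly(\log(1/\eps))$. For uniform priors, we show that this accuracy, and hence exact optimization, is \#P-hard.

Among log-concave priors, symmetry is decisive. If every prior is symmetric, there is a deterministic FPTAS. Without symmetry, an input of length $N$ can be solved in time $(N/\eps)^{O(\log(1/\eps))}$. Under the Exponential Time Hypothesis this exponent is optimal, even if only one good has an asymmetric prior.
\end{abstract}

\section{Introduction}

A brother and sister have inherited a farm, some savings, and a collection of paintings. They agree that he will arrange the estate into two shares and she will take the one she likes better. He knows what each asset is worth to him. What it is worth to her he can only estimate. Every acre that he adds to the share he wants makes it more likely that she will take that share.

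His estimates need not resemble bell curves. He may know exactly what the savings are worth to her. He may think that she probably cares little for a painting, but might treasure it. She may even regard the farm as a burden. This paper asks for which beliefs he can compute a nearly optimal division, and how the cost of doing so grows with the accuracy he demands.

\subsection{Our contributions}

We work in the model of Tucker-Foltz and Zeckhauser \cite{TZ}, which we recall in Section \ref{secModel}. Their main algorithmic results are an FPTAS for normal priors and a fully polynomial-time randomized approximation scheme (FPRAS) for uniform priors \cite[Theorems 3.6 and 3.10]{TZ}. We strengthen both, remove the restriction on the priors, and prove lower bounds of the same form as our upper bounds. Table \ref{tabResults} collects the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
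Independent priors & Deterministic running time & Lower bound\\\hline
Normal & $\poly(N,\log\frac1\eps)$ (Thm.\ \ref{thmNormal}) & \\[2pt]
Symmetric log-concave & $\poly(N,\frac1\eps)$ (Thm.\ \ref{thmSymmetric}) & \#P-hard with $\eps$ in binary (Thm.\ \ref{thmUniform})\\[2pt]
Log-concave & $(N/\eps)^{O(\log(1/\eps))}$ (Thm.\ \ref{thmLogConcave}) & exponent $o(\log\frac1\eps)$ refutes ETH (Thm.\ \ref{thmHard})\\[2pt]
Nonnegative & $2^{\poly(1/\eps)}\poly(N)$ (Thm.\ \ref{thmGeneral}) & exponent $\eps^{-o(1)}$ refutes ETH (Thm.\ \ref{thmHard})\\[2pt]
Arbitrary & $(N/\eps)^{\poly(1/\eps)}$ (Thm.\ \ref{thmGeneral}) & exponent $\eps^{-o(1)}$ refutes ETH (Thm.\ \ref{thmHard})
\end{tabular}
\caption{\label{tabResults}Finding an $\eps$-optimal division from an input of length $N$. ETH is the Exponential Time Hypothesis. In the last two rows there is no FPTAS unless $\mathrm P=\mathrm{NP}$.}
\end{table}

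Section \ref{secAlgorithms} contains the algorithms. The most general one permits atoms, heavy tails, and values of both signs. It cannot rely on convexity. Instead, it lists polynomially many affine subspaces of bounded dimension, one of which contains a nearly optimal division.

Section \ref{secHardness} contains the lower bounds. The main idea is that one good with a skewed prior can turn the divider's problem into that of maximizing the expectation of an arbitrary smooth function of the other goods' weighted sum.

These results also address the open question in \cite[Section 6]{TZ}, where exact optimization is suspected to be NP-hard for both normal and uniform priors. For uniform priors the suspicion is correct. For normal priors, the divider can attain the optimal utility to any number of digits in polynomial time.

\subsection{Related work}

The closest work is \cite{TZ}. Besides the two schemes above, it proves that bounding the divider's risk is a convex constraint for symmetric log-concave priors, using a theorem of Meyer and Reisner \cite{MR}. Our Theorem \ref{thmSymmetric} rests on this convexity and on their idea of searching over the risk. They also solve discrete priors in time exponential in the number of chooser types, a number that can itself be exponential when the goods are independent. Strategic cake cutting has also been studied with complete information \cite{BCKP} and in repeated play \cite{BHPSW}.

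Technically, our problem is near to stochastic optimization with a threshold. Daskalakis, De, Diakonikolas, Moitra, and Servedio \cite{DDDMS} give an efficient approximation scheme for choosing nonnegative weights so that a weighted sum of Bernoulli variables, with means bounded away from 0 and 1, reaches a threshold. Li and Yuan \cite{LY} choose subsets of arbitrary nonnegative variables, but relax the threshold. Theorem \ref{thmGeneral}(ii) adapts their method of heavy items and Poisson signatures. De \cite{De} keeps the threshold exact for stochastic knapsack with bounded kurtosis, which covers log-concave sizes, in time $n^{\widetilde O(1/\eps^2)}$. Like him, we guess a few dominant variables and match statistics of the rest. Matching $O(\log(1/\eps))$ moments is an idea of Daskalakis and Papadimitriou \cite{DP}. In our general setting the weights are continuous, both weights and values have signs, and the threshold cannot be relaxed.

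We also borrow several classical tools. Lemma \ref{lemCompare} is a form of the approximation of sums by accompanying compound Poisson laws, proved by Le Cam's operator method \cite{LeCam}. Lemma \ref{lemSF} is the Shapley--Folkman lemma \cite{Starr}, made algorithmic by the lifting used for mixed subdivisions \cite{HS}. The grouping of Boolean variables in Theorem \ref{thmHard} follows P\u{a}tra\c{s}cu and Williams \cite{PW}.

\section{Model}\label{secModel}

There are $n$ divisible goods, and both players have additive values and are risk-neutral. The divider's values form a nonzero vector $g\in\qq^n$. Given what he knows, the chooser's values $X=(X_1,\dots,X_n)$ are independent real random variables. Their distributions are the \emph{priors}.

A \emph{division} is a vector $q\in[-1,1]^n$. It puts a fraction $(1+q_i)/2$ of good $i$ in pile 1 and the rest in pile 2. We name the piles so that $g\cdot q\ge0$. As in \cite{TZ}, an indifferent chooser favors the divider, so she takes pile 1 with probability
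\[P(q):=\Pr[q\cdot X>0].\]
The divider's expected utility is $\frac12\sum_ig_i+G(q)$, where
\[G(q):=\left(\tfrac12-P(q)\right)g\cdot q\]
is his \emph{gain}. Since $P$ is lower semicontinuous, the gain attains a maximum $\opt\ge0$. A division is \emph{$\eps$-optimal} if $G(q)\ge\opt-\eps\|g\|_1$. When $g\ge0$, the optimal utility is at least $\|g\|_1/2$. An $(\eps/2)$-optimal division then earns a $1-\eps$ fraction of it, which is the guarantee used in \cite{TZ}.

A \emph{$\delta$-table} for a prior is a finitely supported distribution with rational data that is within $\delta$ of the prior in Kolmogorov distance, the uniform distance between distribution functions. We assume only that from the input, of length $N$, one can compute $\delta$-tables in time $\poly(N/\delta)$. This holds for explicit discrete priors, for uniform priors with rational endpoints, and for normal priors with rational means and variances. A prior is \emph{log-concave} if it has a log-concave density, and \emph{symmetric} if it is symmetric about some point.

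\section{Computing optimal divisions}\label{secAlgorithms}

We begin with conventions shared by all of the algorithms. We then treat normal, log-concave, and arbitrary priors in turn.

\subsection{Evaluating and comparing divisions}

In this section and the appendices, we scale so that $\|g\|_1=1$ and take $1/\eps$ to be a large integer. It suffices to find an $O(\eps)$-optimal division. Every algorithm considers $q=0$, so we may assume that $\opt\ge C\eps$ for a large constant $C$.

Let $q^*$ be optimal. Then $g\cdot q^*\ge C\eps$ and $P(q^*)\le\frac12-C\eps$. Also $\|q^*\|_\infty=1$, since scaling a division up does not change $P$. Any $q\in[-1,1]^n$ satisfying
\begin{equation}\label{equGoal}
g\cdot q\ge g\cdot q^*-O(\eps)\qquad\text{and}\qquad P(q)\le P(q^*)+O(\eps)
\end{equation}
is an $O(\eps)$-optimal division.

We often use the fact that $s$ rational affine forms on $\rr^d$ have $s^{O(d)}$ sign patterns. These can be listed by solving $s^{O(d)}$ linear programs, adding one form at a time.

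\begin{lemma}\label{lemTables}
The following hold for any independent priors.
\begin{enumerate}[label=(\roman*)]
\item Replacing each prior by a $(\delta/n)$-table changes $\Pr[q\cdot X>t]$ by at most $\delta$, for all $q$ and $t$.
\item Given $a_1,\dots,a_n\in\qq^d$ as part of the input, one can compute in time $(N/\delta)^{O(d)}$ a distribution on $\poly(N/\delta)$ rational points that agrees with the law of $\sum_iX_ia_i$ to within $\delta$ on every halfspace.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace one variable at a time and condition on the others.

Part (ii) is the standard merge-and-reduce construction \cite[Chapter 4]{Chazelle}. Pass to $(\delta/2n)$-tables and add one summand at a time. If the current distribution has $s$ atoms, list the $s^{O(d)}$ subsets cut out by halfspaces. By Hoeffding's inequality, a sample of $O(dn^2\delta^{-2}\log s)$ points matches all of their probabilities to within $\delta/2n$. The method of conditional expectations finds such a sample deterministically. Replace the distribution by the sample and continue. The size stays polynomial, and the errors add because translates of halfspaces are halfspaces.
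\end{proof}

With $d=1$, the lemma evaluates $G(q)$ to within $\eps$ in fully polynomial time. It therefore suffices to produce a short list of vectors, one of which satisfies (\ref{equGoal}).

\subsection{Normal priors}

The algorithm of \cite{TZ} tries $\Theta(1/\eps)$ values of $P$ in order to avoid local optima. We avoid this search. As in mean--variance portfolio selection \cite{Markowitz}, an optimal division minimizes variance subject to linear constraints. It is therefore determined by two multipliers, however many goods there are.

\begin{theorem}\label{thmNormal}
For normal priors with rational means $\mu_i$ and variances $\sigma_i^2>0$, an $\eps$-optimal division can be computed in time $\poly(N,\log(1/\eps))$.
\end{theorem}

\begin{proof}
Let $\Phi$ be the standard normal distribution function, and write $\Psi:=\Phi-\frac12$ and $v(q):=\sum_i\sigma_i^2q_i^2$. For $q\ne0$,
\[G(q)=\Psi\left(\frac{-\mu\cdot q}{\sqrt{v(q)}}\right)g\cdot q.\]
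As $\opt>0$, we have $\mu\cdot q^*<0<g\cdot q^*$. Hence $q^*$ minimizes $v(q)$ over the cube subject to $g\cdot q=g\cdot q^*$ and $\mu\cdot q=\mu\cdot q^*$. These constraints are linear, so Lagrange multipliers exist. Thus $q^*=q(\alpha,\beta)$ for some real $\alpha,\beta$, where
\[q_i(\alpha,\beta):=\max\left\{-1,\ \min\left\{1,\ \frac{\alpha g_i-\beta\mu_i}{\sigma_i^2}\right\}\right\}.\]
The at most $2n$ lines $\alpha g_i-\beta\mu_i=\pm\sigma_i^2$ cut the plane into $O(n^2)$ closed regions. On each of them $q(\alpha,\beta)$ is affine.

Let $Z:=\lceil\log(1/\eps)\rceil+1$, so that $\Psi(Z)\ge\frac12-\eps$. Truncating the Taylor series of $\Psi$ at degree $O(Z^2)$ and rounding the coefficients gives a polynomial $p$ of bit length $\poly(Z)$ with $|p-\Psi|\le\eps$ on $[0,Z]$. For each region, write $q=q(\alpha,\beta)$ and maximize $p(z)\,g\cdot q$ over $(\alpha,\beta)$ in the region and $z\in[0,Z]$, subject to
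\[g\cdot q\ge0,\qquad\mu\cdot q\le0,\qquad z^2v(q)\le(\mu\cdot q)^2.\]
At every feasible point, $G(q)\ge p(z)\,g\cdot q-\eps$. Conversely, $q^*$ with $z=\min\{Z,-\mu\cdot q^*/\sqrt{v(q^*)}\}$ is feasible for some region, with objective value at least $\opt-2\eps$.

These programs have three variables. In a fixed number of variables, one can decide a system of polynomial inequalities, and approximate a solution to $b$ bits, in time polynomial in $b$ and in the number, degree, and bit length of the polynomials \cite[Chapter 13]{BPR}. Binary search on the objective therefore finds an algebraic division with gain at least $\opt-4\eps\ge\eps$. It has $\|q\|_\infty\ge\eps$, and $G$ has gradient at most $2^{\poly(N)}\poly(1/\eps)$ wherever $\eps/2\le\|q\|_\infty\le1$. So rounding to $\poly(N,\log(1/\eps))$ bits loses at most $\eps$ more.
\end{proof}

\subsection{Log-concave priors}

Our next result derandomizes the FPRAS of \cite{TZ}. It also extends it from uniform priors to all independent symmetric log-concave priors.

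\begin{theorem}\label{thmSymmetric}
For symmetric log-concave priors, an $\eps$-optimal division can be computed deterministically in time $\poly(N,1/\eps)$.
\end{theorem}

Without symmetry, we lose convexity but keep a useful smoothing effect. The $O(\log(1/\eps))$ goods that contribute the most variance to $q\cdot X$ suppress all high frequencies in its distribution. The remaining goods then matter only through $O(\log(1/\eps))$ cumulants, which can be matched by dynamic programming.

\begin{theorem}\label{thmLogConcave}
For log-concave priors, an $\eps$-optimal division can be computed deterministically in time $(N/\eps)^{O(\log(1/\eps))}$.
\end{theorem}

Both proofs are in Appendix \ref{appLogConcave}.

\subsection{Arbitrary priors}

We now drop every assumption on the shape of the priors.

\begin{theorem}\label{thmGeneral}
An $\eps$-optimal division can be computed deterministically
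\begin{enumerate}[label=(\roman*)]
\item in time $(N/\eps)^{\poly(1/\eps)}$ for arbitrary independent priors, and
\item in time $2^{\poly(1/\eps)}\poly(N)$ if the chooser's values are nonnegative.
\end{enumerate}
\end{theorem}

Part (ii), proved in Appendix \ref{appNonnegative}, uses the fact that moving a little of everything into pile 2 makes it more attractive to the chooser. This absorbs rounding errors. With values of both signs there is no such safe direction. An arbitrarily small change in $q$ may break a likely tie and change $P(q)$ by a constant.

We therefore keep a few parameters continuous until the end. A \emph{template} of dimension $d$ is a rational affine map $\theta\mapsto q(\theta)$ from $\rr^d$ to $\rr^n$.

\begin{lemma}\label{lemTemplates}
For finitely supported rational priors, one can list in time $(N/\eps)^{\poly(1/\eps)}$ templates of dimension $\poly(1/\eps)$ and bit length $\poly(N/\eps)$, such that the image of one of them contains a point of $[-1,1]^n$ satisfying (\ref{equGoal}).
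\end{lemma}

The proof is in Appendix \ref{appTemplates}.

\begin{proof}[Proof of Theorem \ref{thmGeneral} part (i)]
Pass to $(\eps/n)$-tables and apply Lemma \ref{lemTemplates}. For a template $q_i(\theta)=a_i\cdot(\theta,1)$, we have $q(\theta)\cdot X=(\theta,1)\cdot\sum_iX_ia_i$. Lemma \ref{lemTables}(ii) gives a distribution on polynomially many points $z$ such that, for every $\theta$, the mass of $\{z:z\cdot(\theta,1)>0\}$ is within $\eps$ of $P(q(\theta))$.

List the sign patterns of the forms $\theta\mapsto z\cdot(\theta,1)$. For each pattern, maximize $g\cdot q(\theta)$ subject to $q(\theta)\in[-1,1]^n$ and to $z\cdot(\theta,1)\le0$ for every $z$ that is nonpositive in the pattern. This is a linear program. Consider the template and pattern of the point promised by Lemma \ref{lemTemplates}. Compared with that point, the solution has no smaller value of $g\cdot q$, and its value of $P$ is larger by at most $2\eps$. So it satisfies (\ref{equGoal}).
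\end{proof}

\section{Hardness of optimal play}\label{secHardness}

We now show that the differences between the running times for normal, symmetric log-concave, log-concave, and arbitrary priors are unavoidable under standard assumptions. Both reductions use the following observation. If $g_i=0$ and $X_i\ge0$, then resetting $q_i$ to $-1$ never lowers the gain.

\subsection{Uniform priors}

\begin{theorem}\label{thmUniform}
For nonnegative divider values and uniform priors on nonnegative rational intervals, computing an $\eps$-optimal division with $\eps$ written in binary is \#P-hard under Turing reductions. In particular, so is computing an optimal division.
\end{theorem}

\begin{proof}
Let $S$ be a sum of independent variables uniform on $[0,w_1],\dots,[0,w_n]$, where the $w_i$ are positive integers with sum $W$. Let $F$ be its distribution function, which is 1-Lipschitz. Computing $F(b)$ for an integer $0<b<W$ is \#P-hard \cite{DF}. By inclusion--exclusion, $F(b)$ is a multiple of $1/D$, where $D:=n!\prod_iw_i$. By binary search, it suffices to compare $F(b)$ with a given odd multiple $\rho\in(0,1)$ of $1/(2D)$.

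Set $d:=32D^2W^2$, $c:=d+W$, and $\eps:=1/(200cD^2)$. Note that $2\rho d\ge W$. Create $n+1$ goods of divider value 0, with priors uniform on $[0,w_1],\dots,[0,w_n]$ and $[d,d+2\rho d]$. Add a good 0 of divider value 1, with prior uniform on $[c,c+\eps]$.

Take an $\eps$-optimal division and reset every coordinate except $q_0$ to $-1$. For divisions of this form, replacing $X_0$ by $c$ changes the gain by at most $\eps$. Make this replacement, and write $s:=cq_0-d\in[-d,W]$ and $H(s):=\int_{-\infty}^sF$. Then $P=H(s)/(2\rho d)$, so
\[cG=(d+s)\left(\frac12-\frac{H(s)}{2\rho d}\right)=\frac d2+\frac1{2\rho}\left(\rho s-H(s)-\frac{sH(s)}d\right).\]
Since $0\le sH(s)\le W^2$, our $s$ maximizes $J(s):=\rho s-H(s)$ on $[-d,W]$ to within $W^2/d+6c\eps<1/(8D^2)$.

Now $J'=\rho-F$ is nonincreasing and 1-Lipschitz. If $F(b)>\rho$, then $J'(b)\le-1/(2D)$, and every $s'\ge b$ has
\[J(s')\le J(b)\le J\left(b-\tfrac1{2D}\right)-\tfrac1{8D^2}.\]
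Hence $s<b$. In the same way, $F(b)<\rho$ forces $s>b$.
\end{proof}

\subsection{The effects of one skewed prior}

ETH asserts that, for some $c>0$, 3-SAT on $r$ variables cannot be solved in time $O(2^{cr})$. We use 1-in-3-SAT, which asks for an assignment that makes exactly one of the three literals in each clause true. This problem is NP-hard by a linear-size reduction from 3-SAT \cite{Schaefer}. By the sparsification lemma \cite{IPZ}, ETH rules out time $2^{o(r)}$ for instances with at most $r$ variables and $r$ clauses.

\begin{theorem}\label{thmHard}
The following hold even when both players' values are nonnegative.
\begin{enumerate}[label=(\roman*)]
\item For explicit finitely supported priors, there is no FPTAS unless $\mathrm P=\mathrm{NP}$. Under ETH, there is a $c>0$ such that $\eps$-optimal divisions cannot be computed in time $(N/\eps)^{O(\eps^{-c})}$.
\item Under ETH, $\eps$-optimal divisions for log-concave priors cannot be computed in time $(N/\eps)^{o(\log(1/\eps))}$, even if all but one of the priors are symmetric.
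\end{enumerate}
\end{theorem}

With symmetric log-concave priors, the divider dislikes added noise and so diversifies. A skewed prior can have its mode below its median. We arrange for the divider's best offer to sit at that mode, where variance has no first-order effect. His preferences among divisions are then governed by fine details of the density, which we are free to design.

\begin{lemma}\label{lemEmbed}
Let $Y_1,\dots,Y_n$ be independent and symmetric about zero, with $|Y_i|\le1/n$. Let $\psi$ be a $C^3$ function supported in $[-2,2]$ with $|\psi|,|\psi'|,|\psi'''|\le1$, and let $0<\lambda\le\frac14$. Consider the following $n+2$ goods.
\begin{itemize}
\item For $1\le i\le n$, $g_i=\lambda/n$ and $X_i=\lambda(1/n+Y_i)$.
\item $g_{n+1}=2$ and $X_{n+1}$ is uniform on $[2-\lambda^4,2+\lambda^4]$.
\item $g_{n+2}=0$ and $X_{n+2}\in[0,5]$ has distribution function
\[F(1+y)=\tfrac1{250}\left(62+63y-y^3-\lambda^3\psi(y/\lambda)\right),\qquad-1\le y\le4.\]
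\end{itemize}
Then $X_{n+2}$ is log-concave. Moreover, the first $n$ coordinates of any $\lambda^4$-optimal division maximize $\ee\,\psi(\sum_{i\le n}q_iY_i)$ over $[-1,1]^n$ to within $O(\lambda)$, with an absolute constant.
\end{lemma}

\begin{proof}
We have $F(0)=0$ and $F(5)=1$. The derivative $(63-3y^2-\lambda^2\psi'(y/\lambda))/250$ lies in $(0,1)$, and it is concave because $|\psi'''|\le1$. So it is a log-concave density.

We may assume $q_{n+2}=-1$. Since $F$ is 1-Lipschitz, replacing $X_{n+1}$ by 2 then changes the gain by $O(\lambda^4)$. Make this replacement. Write $S:=\sum_{i\le n}q_iY_i$ and $g\cdot q=1+y$, so that $|S|\le1$, $-1\le y\le2$, and $P(q)=\ee F(1+y+\lambda S)$. If $1+y\ge\lambda$, the argument of $F$ lies in $[0,5]$. Using $\ee S=\ee S^3=0$, we get
\begin{align*}
250\,G(q)&=63-63y^2+y^3+y^4+(1+y)\left(3\lambda^2y\,\ee S^2+\lambda^3\,\ee\psi(S+y/\lambda)\right)\\
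&\le63-57y^2+11\lambda^2|y|+\lambda^3\,\ee\psi(S)\\
&\le63+\lambda^3\,\ee\psi(S)+\lambda^4.
\end{align*}
If $1+y<\lambda$, then $G(q)\le\frac18$ and the last bound holds as well. Conversely, for any $q_1,\dots,q_n$ we can choose $q_{n+1}$ to make $y=0$, which gives $250\,G(q)=63+\lambda^3\ee\psi(S)$. Comparing the two and dividing by $\lambda^3$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmHard}]
Take a 1-in-3-SAT instance with at most $r$ variables and $r$ clauses, where $r$ is large. For (i), set $k:=r$, $b:=1$, and $T:=r$. For (ii), set $k:=b:=\lceil\sqrt r\rceil$ and $T:=2^k$. Call a quantity \emph{moderate} if its absolute value is $T^{O(1)}$. In moderate time we will build an instance, with $1/\eps$ moderate, in which any $\eps$-optimal division reveals a satisfying assignment if one exists. This proves (i). It also proves (ii), since then $(N/\eps)^{o(\log(1/\eps))}=2^{o(k^2)}=2^{o(r)}$.

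\medskip\noindent\textbf{Step 1: Vectors.}
Pad the variables and split them into $k$ blocks of size $b$. Split the clauses into $k$ blocks of size at most $b$. There is one item for each block of variables and each assignment to it, so there are $n=k2^b$ items. Item $i$ has a vector $w_i\in\mathbb Z^{2k}$. Its first $k$ coordinates indicate its block. In coordinate $k+l$, the $j$th base-4 digit counts the literals that the item makes true in the $j$th clause of clause block $l$.

Let $w^*$ have ones in its first $k$ coordinates and the digit 1 for each clause. A set of $k$ items sums to $w^*$ exactly when it has one item per block and describes a satisfying assignment, since with one item per block no carries occur. Put $M:=4k$ and
\[c_i:=(kw_i-w^*,\ w^*-kw_i)\in\mathbb Z^M.\]
The entries are moderate, and we seek $k$ items whose vectors $c_i$ sum to zero.

\medskip\noindent\textbf{Step 2: A base distribution.}
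Let $L:=2M+1$ and $t_j:=2\pi j/L\in(0,\pi)$ for $1\le j\le M$. We choose an even distribution $\nu$ on $[-L,L]$. Write $\varphi$ for its characteristic function, $v$ for its variance, and $\kappa:=3v^2-\int x^4\,d\nu$. We need $\kappa$ and all $\varphi(t_j)$ to be positive, and $1/v$, $1/\kappa$, and all $\varphi(t_j)^{-k}$ to be moderate.

For (i), let $\nu$ be uniform on $\{\pm L\}$ with probability $1-\frac1{10k}$, and otherwise uniform on the integers in $[-M-3,M+3]$. Then $\varphi(t_j)\ge1-\frac1{5k}$, $v\ge0.9L^2$, and $\kappa\ge L^4$.

For (ii), let $\nu$ have density $f(x)$ proportional to $1/(\cosh5+\cosh20x)$ on $[-L,L]$. Without the truncation, this is the law of a uniform variable on $[-\frac14,\frac14]$ plus an independent logistic variable of scale $\frac1{20}$. As $L\to\infty$, therefore,
\[v\to\tfrac1{48}+\tfrac{\pi^2}{1200}<0.03\qquad\text{and}\qquad\kappa\to\tfrac2{15}\left(4^{-4}-(\pi/20)^4\right)>0.\]
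In particular $\varphi(t_j)\ge1-\pi^2v/2>\frac12$. Furthermore,
\[(\log f)''=-\frac{400(1+\cosh5\cosh20x)}{(\cosh5+\cosh20x)^2},\]
so $1/f$ and $1/(\log f)''$ are moderate on $[-L,L]$.

\medskip\noindent\textbf{Step 3: Writing the vectors into the priors.}
Write $[a]$ for the unit mass at $a$. By discrete orthogonality, the signed measure $\frac2L\sum_{a=-M}^M\cos(t_ja)[a]$ has Fourier transform $\one[j=l]$ at $t_l$. Convolve it three times with $2[0]-[1]-[-1]$, whose transform is $2-2\cos t$. For (ii), convolve also with the density proportional to $\max\{1-16x^2,0\}^3$, whose transform is at least $\cos(\pi/4)$ on $[0,\pi]$. Rescale the result to get an even signed measure $\omega_j$ with
\[\widehat\omega_j(t_l)=\one[j=l]\qquad\text{and}\qquad\int x^p\,d\omega_j=0\quad(0\le p\le4).\]
The moments vanish because the transform has a zero of order six at the origin. The rescaling factor is $O(M^6)$. In case (i), $\omega_j$ has moderate weights on the integers in $[-M-3,M+3]$. In case (ii), it has a density of moderate $C^2$ norm supported in $[-L,L]$.

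Let $Y_1,\dots,Y_n$ be independent, where $Y_i$ has law
\[\nu+\sum_{j=1}^M\varphi(t_j)\left(e^{\delta c_{ij}}-1\right)\omega_j.\]
By the bounds in Step 2, we can choose $\delta>0$, with $1/\delta$ moderate, so that these are probability distributions and are log-concave in case (ii). Each is even, has the same first four moments as $\nu$, and has characteristic function $\varphi(t_j)e^{\delta c_{ij}}$ at $t_j$.

\medskip\noindent\textbf{Step 4: The test function.}
Define
\[Q(x):=x^4-\left(6vk-\frac\kappa v\right)x^2+3v^2k^2,\qquad R(x):=\sum_{j=1}^M\left(\frac{\cos(t_jx)}{\varphi(t_j)^k}-1\right).\]
Since $\ee(q\cdot Y)^2=v\|q\|_2^2$ and $\ee(q\cdot Y)^4=3v^2\|q\|_2^4-\kappa\sum_iq_i^4$,
\begin{equation}\label{equPenalty}
\ee Q(q\cdot Y)=3v^2\left(\|q\|_2^2-k\right)^2+\kappa\sum_iq_i^2(1-q_i^2).
\end{equation}
On the cube this is nonnegative. It vanishes exactly at the \emph{selections}: the vectors in $\{0,\pm1\}^n$ with $k$ nonzero entries. For a selection with support $I$,
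\[\ee R(q\cdot Y)=\sum_{j=1}^{2k}\left(2\cosh\Big(\delta\sum_{i\in I}c_{ij}\Big)-2\right).\]
This is zero if $I$ is a solution, and at least $\delta^2$ otherwise.

Let $\Theta:=\Omega Q+R$. We claim that, for a large enough moderate $\Omega$, any $q\in[-1,1]^n$ with $\ee\Theta(q\cdot Y)<\delta^2/2$ rounds to a solution. Let $\bar q$ be a nearest point of $\{0,\pm1\}^n$, and note that $q_i^2(1-q_i^2)\ge\frac34(q_i-\bar q_i)^2$. The function $q\mapsto\ee R(q\cdot Y)$ has a moderate bound and a moderate Lipschitz constant. By (\ref{equPenalty}), both $\|q-\bar q\|_2$ and $|\|q\|_2^2-k|$ are thus at most $T^{O(1)}/\sqrt\Omega$. For large moderate $\Omega$, it follows that $\bar q$ is a selection and $\ee R(\bar q\cdot Y)<\delta^2$. This proves the claim. If a solution exists, its indicator vector has $\ee\Theta(q\cdot Y)=0$.

\medskip\noindent\textbf{Step 5: The instance.}
Fix a piecewise polynomial $C^3$ function $\chi$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Apply Lemma \ref{lemEmbed} to the variables $Y_i/(nL)$ and to $\psi(x):=-\chi(x)\Theta(nLx)/A$, where the moderate number $A$ makes the required bounds on $\psi$ hold. Take $\lambda$ to be a small constant times $\delta^2/A$. If a solution exists, every $\lambda^4$-optimal division has $\ee\Theta(q\cdot Y)<\delta^2/2$, and so reveals one.

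The priors are given by explicit formulas, so $\eta$-tables can be computed in time $\poly(T/\eta)$. In case (ii), they are log-concave and only the last is asymmetric. In case (i), take $\eps:=\lambda^4/3$ and replace them by nonnegative $(\eps/(n+2))$-tables. By Lemma \ref{lemTables}(i), an $\eps$-optimal division for the tables is $\lambda^4$-optimal for the original priors.
\end{proof}

\section{Conclusions}

A divider with independent beliefs can always come within a fixed tolerance of optimal play in polynomial time. The shape of his beliefs determines the price of a smaller tolerance. It is polylogarithmic in $1/\eps$ for normal priors and polynomial for symmetric log-concave priors. Under ETH, it becomes quasi-polynomial as soon as one log-concave prior is skewed, and exponential in a power of $1/\eps$ for general nonnegative priors.

Three questions remain. First, we have not optimized the polynomials in the exponents of Theorem \ref{thmGeneral}, and they are far from the power in Theorem \ref{thmHard}(i). Second, we do not know whether time $f(\eps)\poly(N)$ is possible for values of both signs. Third, Theorem \ref{thmNormal} approximates the optimal utility to any precision, but does not decide whether it exactly equals a given number. That would seem to require separation bounds for values of $\Phi$.

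\begin{thebibliography}{99}\small
\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.
\bibitem{Bobkov} S. G. Bobkov. Convex bodies and norms associated to convex measures. \emph{Probab. Theory Related Fields} 147, 2010.
\bibitem{BCKP} S. Br\^anzei, I. Caragiannis, D. Kurokawa, and A. D. Procaccia. An algorithmic framework for strategic fair division. \emph{AAAI}, 2016.
\bibitem{BHPSW} S. Br\^anzei, M. Hajiaghayi, R. Phillips, S. Shin, and K. Wang. Dueling over dessert, mastering the art of repeated cake cutting. arXiv:2402.08547, 2024.
\bibitem{Chazelle} B. Chazelle. \emph{The Discrepancy Method}. Cambridge University Press, 2000.
\bibitem{DDDMS} C. Daskalakis, A. De, I. Diakonikolas, A. Moitra, and R. A. Servedio. A polynomial-time approximation scheme for fault-tolerant distributed storage. \emph{SODA}, 2014.
\bibitem{DP} C. Daskalakis and C. Papadimitriou. Sparse covers for sums of indicators. \emph{Probab. Theory Related Fields} 162, 2015.
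\bibitem{De} A. De. Boolean function analysis meets stochastic optimization: An approximation scheme for stochastic knapsack. \emph{SODA}, 2018.
\bibitem{DF} M. E. Dyer and A. M. Frieze. On the complexity of computing the volume of a polyhedron. \emph{SIAM J. Comput.} 17, 1988.
\bibitem{Esseen} C.-G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9, 1968.
\bibitem{HS} B. Huber and B. Sturmfels. A polyhedral method for solving sparse polynomial systems. \emph{Math. Comp.} 64, 1995.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.
\bibitem{Jaggi} M. Jaggi. Revisiting Frank--Wolfe: Projection-free sparse convex optimization. \emph{ICML}, 2013.
\bibitem{LeCam} L. Le Cam. An approximation theorem for the Poisson binomial distribution. \emph{Pacific J. Math.} 10, 1960.
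\bibitem{LY} J. Li and W. Yuan. Stochastic combinatorial optimization via Poisson approximation. \emph{STOC}, 2013.
\bibitem{LV} L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 2007.
\bibitem{Markowitz} H. Markowitz. The optimization of a quadratic function subject to linear constraints. \emph{Naval Res. Logist. Quart.} 3, 1956.
\bibitem{MR} M. Meyer and S. Reisner. Characterizations of affinely-rotation-invariant log-concave measures by section-centroid location. \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1469, 1991.
\bibitem{PW} M. P\u{a}tra\c{s}cu and R. Williams. On the possibility of faster SAT algorithms. \emph{SODA}, 2010.
\bibitem{Schaefer} T. J. Schaefer. The complexity of satisfiability problems. \emph{STOC}, 1978.
\bibitem{Starr} R. M. Starr. Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica} 37, 1969.
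\bibitem{TZ} J. Tucker-Foltz and R. Zeckhauser. Playing divide-and-choose given uncertain preferences. \emph{Management Science}, doi:10.1287/mnsc.2023.00350. Numbering follows arXiv:2207.03076.
\end{thebibliography}

\appendix

\section{Proofs of Theorems \ref{thmSymmetric} and \ref{thmLogConcave}}\label{appLogConcave}

Nonzero linear combinations of independent log-concave variables are log-concave. A log-concave variable $Z$ with mean 0 and variance 1 has the following properties, with absolute constants.
\begin{enumerate}[label=(L\arabic*)]
\item Its density is at most 1 everywhere and at least $\frac18$ at zero, and $\Pr[|Z|>t]\le e^{1-t}$ \cite[Section 5]{LV}.
\item Its density at the $p$-quantile is $\Omega(\min\{p,1-p\})$. Indeed, this is a concave function of $p$ that reaches $\frac18$.
\item $|\ee e^{\mathrm itZ}|\le2/|t|$, because the density has total variation at most 2. Also $|\ee e^{\mathrm itZ}|\le1-\Omega(\min\{t^2,1\})$. To see this for $0<|t|\le4$, fix a phase $\theta$. The points of $[-2,2]$ within $\frac1{20}$ of a solution of $\cos(tz-\theta)=1$ have measure at most $0.3$, while $\Pr[|Z|\le2]\ge\frac34$. Hence $\ee\cos(tZ-\theta)\le1-\Omega(t^2)$.
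\item By the tail bound, there is an $r\in(0,\frac14]$ with $|\ee e^{zZ}-1|\le\frac12$ for all complex $|z|\le r$.
\end{enumerate}

Let $\mu_i$ and $\sigma_i$ be the mean and standard deviation of $X_i$. Let $c_{ik}$ be its $k$th cumulant divided by $k!$. By (L4) and Cauchy's estimates, $|c_{ik}|\le(\sigma_i/r)^k$ for $k\ge2$.

These numbers can be estimated from tables. Clip a $\delta$-table at its $2\delta$- and $(1-2\delta)$-quantiles. By (L1), its distribution function at $\mu_i+\sigma_it$ is then wrong by $O(\min\{\delta,e^{-|t|}\})=O(\sqrt\delta\,e^{-|t|/2})$. Integrating by parts, $\ee e^{z(X_i-\mu_i)/\sigma_i}$ is wrong by $O(\sqrt\delta)$ for $|z|\le r$. Cauchy's estimates now show that the clipped table gives $\mu_i$ to within $O(\sqrt\delta)\sigma_i$, and $c_{ik}$ to within $O(\sqrt\delta)(\sigma_i/r)^k$.

In particular, we can fix rationals with $|\tilde\sigma_i-\sigma_i|\le\sigma_i/2$ and $|\tilde\mu_i-\mu_i|\le\eps\sigma_i/n$. The $\tilde\sigma_i$ are computed in time $\poly(N)$, so $\max_i\sigma_i/\min_i\sigma_i\le2^{\poly(N)}$.

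\begin{proof}[Proof of Theorem \ref{thmSymmetric}]
We use the Meyer--Reisner theorem in the following form \cite{MR,Bobkov}. If a random vector $W$ has a log-concave density that is symmetric about a point, and $0<p<\frac12$, then the $(1-p)$-quantile of $w\cdot W$ is a convex function of $w$.

Guess a power of two $s$ with $s/2\le\max_i|q_i^*|\tilde\sigma_i\le s$. There are $\poly(N)$ choices. Change variables to $w_i:=q_i\tilde\sigma_i/s$, and let $Z_i:=(X_i-\tilde\mu_i)/\tilde\sigma_i$. Then $q\cdot X/s=\ell(w)+w\cdot Z$ for an explicit linear function $\ell$. Guess also multiples $p\in[\eps,\frac12)$ and $V\in[0,1]$ of $\eps$, and let
\[K:=\{w:\|w\|_\infty\le1,\ \|q\|_\infty\le1,\ g\cdot q\ge V\}.\]
Let $\Gamma$ be an independent standard normal variable, and let $f(w)$ be the $(1-p)$-quantile of $w\cdot Z+\eps^2\Gamma$. This function is convex.

By (L1), $q^*\cdot X/s$ has density at most 3. Hence
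\[\Pr[q^*\cdot X/s+\eps^2\Gamma>-2\eps]\le P(q^*)+O(\eps).\]
So for some guess with $p\le P(q^*)+O(\eps)$ and $V\ge g\cdot q^*-\eps$, the minimum of $\ell+f$ on $K$ is at most $-2\eps$. Conversely, $\ell(w)+f(w)\le-\eps$ implies $P(q)\le p+\Pr[\Gamma<-1/\eps]\le p+\eps$. To obtain (\ref{equGoal}), it therefore suffices to minimize $\ell+f$ on $K$ to within $\eps$.

The function $f$ is defined implicitly by $F(w,f(w))=1-p$, where $F(w,t):=\ee\,\Phi((t-w\cdot Z)/\eps^2)$. The first and second partial derivatives of $F$ are at most $\poly(1/\eps)$ in absolute value. For $\|w\|_\infty\le2$, (L2) gives $\partial_tF=\Omega(\eps/\sqrt n)$ wherever $|F-(1-p)|\le\eps/2$. Thus the Hessian of $f$ has norm $\poly(n/\eps)$ for such $w$. Also, Lemma \ref{lemTables} computes $f$ to within $\delta$ in time $\poly(N/(\eps\delta))$. Finite differences then compute $\nabla f$ to within $\delta$ in $\ell_1$ norm, in time of the same form.

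Run the Frank--Wolfe method \cite{Jaggi}. At step $j\ge0$, minimize the approximate linearization of $\ell+f$ over $K$ by linear programming, and move a fraction $\gamma_j=2/(j+2)$ toward the minimizer. By convexity and Taylor's theorem, the optimality gaps satisfy
\[\Delta_{j+1}\le(1-\gamma_j)\Delta_j+O(\gamma_j\delta)+\gamma_j^2\poly(n/\eps).\]
As $\gamma_0=1$, this gives $\Delta_j\le O(\delta)+\poly(n/\eps)/j$, regardless of the size of $\ell$. Polynomially many steps suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLogConcave}]
\textbf{The grid.} Choose $J=\poly(N/\eps)$ so that $(1-\eps^2)^J\le\eps^2\min_i\sigma_i/(n\max_i\sigma_i)$. The grid consists of 0 and $\pm(1-\eps^2)^j$ for $0\le j\le J$. Round each $q_i^*$ to an adjacent grid value $q_i$ with $\mu_iq_i\le\mu_iq_i^*$. This changes $g\cdot q$ by at most $3\eps^2$.

Let $\sigma^*\ge\min_i\sigma_i$ be the standard deviation of $q^*\cdot X$. The variable $(q-q^*)\cdot X$ has nonpositive mean and standard deviation at most $3\eps^2\sigma^*$. It therefore exceeds $\eps\sigma^*$ with probability $O(\eps^2)$. By (L1), $\Pr[-\eps\sigma^*<q^*\cdot X\le0]\le\eps$. So the grid vector $q$ satisfies (\ref{equGoal}).

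\medskip\noindent\textbf{The algorithm.} Let $h:=\lceil C\log(1/\eps)\rceil$ for a large constant $C$. Guess the \emph{head}, consisting of the $h$ goods with the largest $|q_i|\tilde\sigma_i$, together with their grid values. The other goods form the \emph{tail}. Let $s$ be the least value of $|q_i|\tilde\sigma_i$ in the head. If $n\le h$ or $s=0$, we have guessed all of $q$. Otherwise rescale the chooser's values so that $s=1$.

A tail good $i$ may use any grid value $x$ with $|x|\tilde\sigma_i\le1$. Such a value has $|x|\sigma_i\le2$. Its \emph{signature} is
\[(g_ix,\ c_{i2}x^2,\ \dots,\ c_{ih}x^h),\]
with each entry replaced by a multiple of $\eps/n$ within $\eps/n$ of it. The entries are at most $(2/r)^h+1=\poly(1/\eps)$ in absolute value, and can be computed in time $\poly(N/\eps)$. There are thus $(n/\eps)^{O(h)}$ possible sums of signatures. For each attainable sum, dynamic programming over the goods finds the tail that minimizes $\sum_i\tilde\mu_ix_i$. We list all the resulting vectors. The total time is $(N/\eps)^{O(h)}$.

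\medskip\noindent\textbf{Correctness.} Let $q'$ be the listed vector with the same head and signature sum as $q$. Then $g\cdot q'\ge g\cdot q-2\eps$ and $\mu\cdot q'\le\mu\cdot q+O(\eps)$. Since $q\cdot X$ has density $O(1)$, it remains to show that $q\cdot(X-\mu)$ and $q'\cdot(X-\mu)$ are within $O(\eps)$ in Kolmogorov distance. By Fourier inversion, that distance is at most
\[\frac1\pi\int_0^\infty\frac{|\varphi(t)-\varphi'(t)|}t\,dt,\]
where $\varphi$ and $\varphi'$ denote the two characteristic functions. We split the integral at a small absolute constant $t_0\le r/4$.

Head goods have $|q_i|\sigma_i\ge\frac23$. For $t\ge t_0$, apply the first bound in (L3) to one of them and the second bound to the rest. This gives $|\varphi(t)|,|\varphi'(t)|\le e^{-\Omega(h)}/t$, so this range contributes $O(\eps)$.

For $t\le t_0$, the tail's factor in $\varphi$ is $e^{\Lambda(t)}$, where
\[\Lambda(t):=\sum_{k\ge2}(\mathrm it)^k\sum_{i\in\text{tail}}c_{ik}q_i^k.\]
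Let $v:=\sum_{i\in\text{tail}}q_i^2\sigma_i^2$. The inner sum equals $v/2$ for $k=2$, and is always at most $v2^{k-2}r^{-k}$ in absolute value. For small $t_0$, it follows that $\operatorname{Re}\Lambda(t)\le-vt^2/4$ and that the terms with $k>h$ total $O(2^{-h}vt^2)$. The same holds for the corresponding $\Lambda'$ and $v'$ of $q'$. The inner sums for $k\le h$ agree to within $2\eps$, and in particular $|v-v'|\le4\eps$. Hence
\[|\varphi(t)-\varphi'(t)|\le|\Lambda(t)-\Lambda'(t)|\,e^{-\min\{v,v'\}t^2/4}=O\left(\eps(1+v)t^2e^{-vt^2/4}\right).\]
Dividing by $t$ and integrating over $[0,t_0]$ gives $O(\eps)$, uniformly in $v$.
\end{proof}

\section{Proof of Lemma \ref{lemTemplates}}\label{appTemplates}

We need two auxiliary lemmas. The first says that a sum of individually negligible variables is described by the variance of its small jumps and the intensity of its large ones.

\begin{lemma}\label{lemCompare}
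Let $\tau\in\{0,1\}$ and $0<\delta\le1$. For a finite family of independent variables $Y_i$, put $U_i:=Y_i\one[|Y_i|\le\tau]$ and
\begin{align*}
d_i&:=\ee U_i^2+\Pr[|Y_i|>\tau],&v&:=\sum_i\var U_i,\\
\nu(I)&:=\sum_i\Pr[Y_i\in I,\ |Y_i|>\tau],&S&:=\sum_i(Y_i-\ee U_i).
\end{align*}
Use primes for a second such family. Suppose that both families have all $d_i\le\delta$ and $\sum_id_i\le\Lambda$. Suppose also that $|v-v'|\le\eta$ and that $|\nu(I)-\nu'(I)|\le\eta$ for every interval $I$. Then for all $x$,
\begin{enumerate}[label=(\roman*)]
\item if $\tau=0$, then $|\Pr[S'>x]-\Pr[S>x]|=O(\eta+\Lambda\delta)$;
\item if $\tau=1$ and $R\ge1$, then $\Pr[S'>x]\le\Pr[S>x-R]+O(\eta+\Lambda\sqrt\delta+\Lambda/R^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All norms are supremum norms. We prove (ii) first. Let $f$ be smooth and nondecreasing, equal to 0 on $(-\infty,-R]$ and to 1 on $[0,\infty)$, with $\|f^{(j)}\|=O(R^{-j})$ for $j\le4$. Put $a_i:=\ee U_i$ and $W_i:=Y_i-U_i$, and define
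\[(A_ih)(x):=\ee h(x+Y_i-a_i)-h(x),\qquad A:=\sum_iA_i.\]
These convolution operators, and their counterparts for the second family, commute with each other and with differentiation. The operators $\mathrm{Id}+A_i$ and $e^{tA_i}$ for $t\ge0$ are averages of translations, so they are contractions.

Since $U_iW_i=0$,
\begin{equation}\label{equGenerator}
A_ih(x)=\ee[h(x+U_i-a_i)-h(x)]+\ee[h(x-a_i+W_i)-h(x-a_i)].
\end{equation}
So $\|A_ih\|\le d_i(\|h''\|+2\|h\|)$, and $\|A_i^2f\|=O(d_i^2)$. Now $e^{A_i}-\mathrm{Id}-A_i=\int_0^1(1-t)e^{tA_i}A_i^2\,dt$. Replacing one factor at a time gives
\begin{equation}\label{equAccompany}
\Big\|\prod_i(\mathrm{Id}+A_i)f-e^Af\Big\|\le\frac12\sum_i\|A_i^2f\|=O(\Lambda\delta).
\end{equation}

Next, $\ee|U_i-a_i|^3\le2d_i$ and $|a_i|\le\sqrt\delta$. Taylor's theorem applied to (\ref{equGenerator}) yields
\[Af(x)=\frac v2f''(x)+\int(f(x+y)-f(x))\,d\nu(y)+O\left(\Lambda/R^3+\Lambda\sqrt\delta\right).\]
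As $f$ is monotone with values in $[0,1]$, replacing $\nu$ by $\nu'$ changes the integral by at most $2\eta$. Differentiating $e^{tA+(1-t)A'}f$ in $t$, we get
\[\|e^Af-e^{A'}f\|\le\|(A-A')f\|=O(\eta+\Lambda/R^3+\Lambda\sqrt\delta).\]
Together with (\ref{equAccompany}) for both families, this bounds $|\ee f(S-x)-\ee f(S'-x)|$, which proves (ii).

For (i), take $f:=\one_{(0,\infty)}$. Here $U_i=a_i=0$, so $\|A_ih\|\le2d_i\|h\|$ and $Af(x)=\int(f(x+y)-f(x))\,d\nu(y)$ exactly. The same argument applies, without derivatives.
\end{proof}

\begin{lemma}\label{lemSF}
Let $A_1,\dots,A_n$ be nonempty finite lists of points of $\qq^d$, with $s$ points in total. In time $s^{O(d)}$ times a polynomial in the input length, one can list tuples of nonempty sublists $F_i\subseteq A_i$ with $\sum_i(|F_i|-1)\le d$, such that the sets $\sum_i\conv F_i$ cover $\sum_i\conv A_i$.
\end{lemma}

\begin{proof}
Give the $j$th of the $s$ points the cost $\Omega^j$, for a large integer $\Omega$. For $\lambda\in\rr^d$, let $F_i(\lambda)$ consist of the points $a\in A_i$ that minimize $\operatorname{cost}(a)-\lambda\cdot a$. The tuple $(F_i(\lambda))_i$ is determined by the signs of at most $s^2$ affine forms in $\lambda$, so we can list all such tuples. Given $z\in\sum_i\conv A_i$, take a cheapest representation of $z$ as a sum of convex combinations. By linear programming duality, it uses only points of the $F_i(\lambda)$ for some $\lambda$.

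Suppose that $\sum_i(|F_i(\lambda)|-1)>d$. Fix a base point in each $F_i(\lambda)$, and choose $d+1$ other points $a_l$ of these lists, with respective base points $a_l'$. The vectors $a_l-a_l'$ have a nontrivial integer dependence. By Cramer's rule, its coefficients can be bounded in advance by a number of polynomial bit length. Since $\lambda\cdot(a_l-a_l')=\operatorname{cost}(a_l)-\operatorname{cost}(a_l')$, the same dependence makes $\Omega$ a root of a nonzero integer polynomial with similarly bounded coefficients. This is impossible once $\Omega$ exceeds that bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemTemplates}]
Set
\[R:=\eps^{-3},\qquad\Lambda:=\eps^{-8},\qquad B:=\eps^{-9},\qquad\delta:=\eps^{20},\qquad M:=4n/\delta.\]
Let $m_i$ be a rational median of $X_i$, and let $Z_i:=X_i-m_i$.

\medskip\noindent\textbf{Step 1: The scale of $q^*$.}
For $\tau>0$ let $d_i(x):=\ee\min\{x^2Z_i^2/\tau^2,1\}$, and for $\tau=0$ let $d_i(x):=\Pr[xZ_i\ne0]$. The sum $\sum_id_i(q_i^*)$ is continuous in $\tau\ge0$ and tends to zero as $\tau\to\infty$. If it is at most $\Lambda$ at zero, fix $\tau:=0$. Otherwise fix $\tau>0$ at which it equals $\Lambda$.

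Esseen's inequality \cite{Esseen} states that, for $\tau>0$ and independent $Y_i$ with independent copies $Y_i'$,
\[\sup_x\Pr\Big[x\le\sum_iY_i\le x+\tau\Big]\le O(1)\Big(\sum_i\ee\min\{(Y_i-Y_i')^2/\tau^2,1\}\Big)^{-1/2}.\]
The variables $Y_i=q_i^*Z_i$ have median zero, so $\Pr[|Y_i-Y_i'|\ge t]\ge\frac12\Pr[|Y_i|\ge t]$ for all $t>0$. Hence
\begin{equation}\label{equAnti}
\Pr[-R\tau<q^*\cdot X\le0]=O(R/\sqrt\Lambda)=O(\eps).
\end{equation}
This holds trivially when $\tau=0$.

The \emph{head} $H$ consists of the goods with $d_i(q_i^*)>\delta$ or $|g_i|>\delta$, so $|H|\le(\Lambda+1)/\delta$. The other goods form the \emph{tail}. The measure
\[\nu(I):=\sum_{i\notin H}\Pr[q_i^*Z_i\in I,\ |q_i^*Z_i|>\tau]\]
has total mass at most $\Lambda$. Taking quantiles, choose $b_1,\dots,b_B\in\rr$ so that each open interval in their complement has $\nu$-mass at most $\eps$. These points and intervals are the \emph{buckets}.

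\medskip\noindent\textbf{Step 2: Candidates.}
The \emph{marks} are $b_1,\dots,b_B$ and the numbers $j\tau/M$ for integers $|j|\le M$. The \emph{breakpoints} of a tail good $i$ are $\pm1$ and all ratios $b/z$, where $b$ is a mark and $z$ is a nonzero support point of $Z_i$. Its \emph{candidates} are $\beta$, $\beta+\xi$, and $\beta-\xi$ for each breakpoint $\beta$, where $\xi>0$ is one more parameter. We regard each candidate as an affine form in
\[\theta:=(\tau,\xi,b_1,\dots,b_B).\]
There are $\poly(N/\eps)$ of these forms, and they can be written down without knowing $q^*$.

Between consecutive breakpoints, $xz-b$ has constant sign as a function of $x$, for every support point $z$ and mark $b$. Fix $\xi$ small enough, and call the resulting parameter vector $\theta^*$. Then each tail coordinate $q_i^*$ is a convex combination of at most two candidates in $[-1,1]$ that give all the same signs as $q_i^*$.

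The \emph{type} of $\theta$ records the signs of $xz-b$, of $x\pm1$, and of $b-b'$. Here $x$ ranges over the candidates of each tail good, $z$ over its support points, and $b,b'$ over the marks. These are affine forms in $\theta$, so we can list the $(N/\eps)^{O(B)}$ types with $\tau\ge0$.

\medskip\noindent\textbf{Step 3: Signatures.}
For a candidate $x$ of good $i$, let $U:=xZ_i\one[|xZ_i|\le\tau]$. Let $\bar U$ be $U/\tau$ rounded toward zero to a multiple of $1/M$, with $\bar U:=0$ if $\tau=0$. The \emph{signature} of $x$ consists of
\begin{enumerate}[label=(\alph*)]
\item the numbers $e_i(x):=\ee\bar U^2+\Pr[|xZ_i|>\tau]$ and $\var\bar U$, and the numbers $\Pr[xZ_i\in I,\ |xZ_i|>\tau]$ for all buckets $I$;
\item the coefficients of the \emph{value} $g_ix$ and the \emph{drift} $m_ix+\ee U$, as affine forms in $\theta$.
\end{enumerate}
The type determines the entries in (a). It also determines which support points contribute to $U$, so the drift is a known rational multiple of $x$. Thus, given the type, the signature is a known vector in $\qq^{O(B)}$.

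Call $x$ \emph{allowed} if $|x|\le1$ and $e_i(x)\le\delta$. This too is determined by the type, and it puts all entries in (a) in $[0,\delta]$. Note that $e_i(x)\le d_i(x)\le e_i(x)+2/M$. For $\tau>0$, also $|\var\bar U-\var(U/\tau)|\le4/M$.

\medskip\noindent\textbf{Step 4: The list.}
Enumerate all heads of size at most $(\Lambda+1)/\delta$ and all types, skipping those for which some tail good has no allowed candidate. Apply Lemma \ref{lemSF} to the signatures of the allowed candidates. For each resulting tuple $(F_i)$, consider all $2^{O(B)}$ ways of picking one candidate from each $F_i$. Each way defines a template. Its tail coordinates are the chosen forms in $\theta$, and its head coordinates are additional free parameters. The dimension, bit length, and running time are as claimed.

\medskip\noindent\textbf{Step 5: Correctness.}
Take the head of $q^*$ and the type of $\theta^*$, and evaluate all forms at $\theta^*$. The candidates that represent $q_i^*$ in Step 2 are allowed. Their convex combination of signatures has exactly the entries (a), the value, and the drift of $q_i^*$. By Lemma \ref{lemSF}, the sum of these vectors over the tail is also a sum of convex combinations from some listed tuple $(F_i)$.

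From each $F_i$ pick the candidate of least drift, and keep the head of $q^*$. This gives a point $q\in[-1,1]^n$ on a listed template, whose total drift is at most that of $q^*$. Only $O(B)$ of the $F_i$ have more than one element, and tail goods have $|g_i|\le\delta$. So the total value and the total of each entry in (a) differ from those of $q^*$ by $O(B\delta)$. In particular, $g\cdot q\ge g\cdot q^*-O(\eps)$.

Now apply Lemma \ref{lemCompare} to the tail variables $q_i^*Z_i$ and $q_iZ_i$, divided by $\tau$ if $\tau>0$. Its size conditions hold with $2\delta$ and $2\Lambda$. The two variances differ by $O(B\delta)$. An interval partly covers at most two buckets, so the two measures differ on it by $O(\eps+B^2\delta)=O(\eps)$. The resulting error is $O(\eps+\Lambda\sqrt\delta+\Lambda/R^3)=O(\eps)$.

Each of $q\cdot X$ and $q^*\cdot X$ is the sum of the common head term, its total drift, and its centered tail. Conditioning on the head and using (\ref{equAnti}), we conclude that
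\[P(q)\le\Pr[q^*\cdot X>-R\tau]+O(\eps)\le P(q^*)+O(\eps).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thmGeneral} part (ii)}\label{appNonnegative}

Pass to nonnegative $(\eps/n)$-tables. This time the relevant scale does not depend on $q^*$. If $\sum_i\Pr[X_i>0]\le1/\eps$, let $t:=0$. Otherwise compute $t>0$ with $\sum_i\ee\min\{X_i/t,1\}=1/\eps$, an equation that is piecewise linear in $1/t$. The sum of these truncated variables has variance at most $1/\eps$. By Chebyshev's inequality, in either case,
\begin{equation}\label{equTotal}
\Pr\Big[\sum_iX_i<t\Big]=O(\eps).
\end{equation}

Write $U_i:=X_i\one[X_i\le\eps^4t]$ and $W_i:=X_i-U_i$. Then $\sum_i\ee U_i\le t/\eps$, $\sum_i\var U_i\le\eps^3t^2$, and $\sum_i\Pr[W_i>0]\le\eps^{-5}$. In particular, every $q\in[-1,1]^n$ satisfies
\begin{equation}\label{equSmall}
\Pr[|q\cdot U-q\cdot\ee U|>\eps t]\le\eps.
\end{equation}

Partition $(0,\infty)$ into $B=O(\eps^{-7})$ buckets, each a point or an interval $I$ with $\sum_i\Pr[W_i\in I]\le\eps^2$. Give good $i$ the vector
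\[u_i:=\big(g_i,\ \ee U_i/t,\ (\Pr[W_i\in I])_I\big),\]
whose second entry is 0 if $t=0$. Then $\sum_i\|u_i\|_1\le3\eps^{-5}$. Let $\delta:=\eps^{20}$. The head consists of the $\poly(1/\eps)$ goods with $\|u_i\|_1>\delta$, and the other goods form the tail.

Round $q^*$ down to a vector $\bar q$ of multiples of $\eps$. This does not raise $P$, and it lowers $g\cdot q$ by at most $\eps$. Guess the head coordinates of $\bar q$. For each grid value $x$, guess also the sum of the $u_i$ over tail goods with $\bar q_i=x$, to within $\delta$ in each coordinate. There are $2^{\poly(1/\eps)}$ guesses.

For each guess, consider the polytope of fractional assignments of tail goods to grid values that match the guessed sums to within $\delta$. If it is nonempty, find a vertex. Besides nonnegativity and one equation per good, there are $O(B/\eps)$ constraints, so a vertex splits only $O(B/\eps)$ goods. Assign these goods arbitrarily. For the correct guess, we obtain a vector $q$ whose sums agree with those of $\bar q$ to within $O(B\delta/\eps)$. Hence $g\cdot q\ge g\cdot\bar q-\eps$ and $q\cdot\ee U\le\bar q\cdot\ee U+\eps t$.

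For each grid value $x$, compare the sum of the $W_i$ over tail goods with $q_i=x$ to the sum over those with $\bar q_i=x$. By Lemma \ref{lemCompare}(i), their Kolmogorov distance is $O(\eps^2+B^2\delta/\eps+\eps^{-5}\delta)=O(\eps^2)$. The sums for different $x$ are independent, so $q\cdot W$ and $\bar q\cdot W$ are within $O(\eps)$. Applying (\ref{equSmall}) to both vectors gives
\[\Pr[q\cdot X>3\eps t]\le P(\bar q)+O(\eps)\le P(q^*)+O(\eps).\]

Finally, list the vector $q'$ with $q_i':=(q_i-3\eps)/(1+3\eps)$. It lies in the cube and has $g\cdot q'\ge g\cdot q-6\eps$. Moreover, $q'\cdot X>0$ exactly when $q\cdot X>3\eps\sum_iX_i$. By (\ref{equTotal}), $q'$ satisfies (\ref{equGoal}). \qed

\end{document}
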